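\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\title[Trace and mid-range fractional Laplacians of every order]{The trace and mid-range fractional Laplacians of every order: rough domains and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossi and Ruiz-Cases solved the Dirichlet problem for the trace and the mid-range fractional Laplacians in $C^2$ domains when $s>1/2$, and suggested that continuity up to the boundary may fail for smaller $s$. We prove existence, uniqueness and continuity up to the boundary for every $s\in(0,1)$, with a bounded continuous right-hand side, in a class of open sets that contains all bounded Lipschitz domains. Solutions are locally Lipschitz if $s>1/2$ and locally $C^{0,\gamma}$ for every $\gamma<2s$ if $s\le 1/2$. Under an exterior ball condition, and for data of H\"older exponent larger than $s$, they have the optimal global regularity $C^{0,s}$. H\"older estimates were previously known for $s$ close to $1$. The results hold for every weighted sum of fractional eigenvalues that contains both extreme ones, and this condition is necessary.
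\end{abstract}

\maketitle

\section{Introduction}

The Laplacian of a function is the sum of the eigenvalues of its Hessian, and each eigenvalue is a max-min of second derivatives along lines. Rossi and Ruiz-Cases \cite{RR} built nonlocal operators on this fact by replacing second derivatives with derivatives of order $2s$. For $N\ge2$, $s\in(0,1)$ and $z\in\Sph$, let
\[
L_zu(x)=(1-s)\int_0^\infty\frac{u(x+tz)+u(x-tz)-2u(x)}{t^{1+2s}}\,dt .
\]
(The constant in \cite{RR} differs from $1-s$ by a factor that has a positive limit as $s\nearrow1$.) The \emph{fractional eigenvalues} are
\[
\Lambda_i^su(x)=\sup_{\dim S=N-i+1}\ \inf_{z\in S,\ |z|=1}L_zu(x),\qquad i=1,\dots,N,
\]
where $S$ ranges over linear subspaces of $\R^N$. In particular $\Lambda^s_1u=\inf_zL_zu$ and $\Lambda_N^su=\sup_zL_zu$. The \emph{trace fractional Laplacian} is $-\sum_i\Lambda_i^s$, and the \emph{mid-range fractional Laplacian} is $-\frac12(\Lambda_1^s+\Lambda_N^s)$. Up to a constant factor, both have the form
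\begin{equation}\label{op}
\F u=\sum_{i=1}^Na_i\Lambda_i^su,\qquad a_i\ge0,\quad \sum_{i=1}^N a_i=1,
\end{equation}
with
\begin{equation}\label{ext}
a:=\min\{a_1,a_N\}>0 .
\end{equation}
These operators are neither convex nor concave, and they are very degenerate, because each $L_z$ sees a single line. We study the problem
\begin{equation}\label{DP}
\begin{cases}
\F u=f&\text{in }\Omega,\\
u=g&\text{in }\R^N\setminus\Omega .
\end{cases}
\end{equation}
Throughout, $\Omega$ is a bounded open set, and $f\in C(\Omega)$ and $g\in C(\R^N\setminus\Omega)$ are bounded.

The main theorem of \cite{RR} gives a unique viscosity solution when $s>1/2$, $\Omega$ is $C^2$ and $f=0$. Extensions to weights and to $f\in C(\overline\Omega)$ are indicated there. The authors expect that without the restriction on $s$ solutions may be discontinuous at the boundary. Our first result removes that restriction, together with the smoothness of the domain. We only ask that
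\begin{equation}\label{thick}
\int_0^1\theta(x_0,r)\,\frac{dr}r=\infty\quad\text{for all }x_0\in\partial\Omega,
\qquad\text{where }\theta(x_0,r)=\frac{|B_r(x_0)\setminus\overline\Omega|}{|B_r|}.
\end{equation}
This holds for Lipschitz domains, for the von Koch snowflake, and for inward cusps with $\theta(x_0,r)\ge c/\log(1/r)$ for small $r$.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and assume \eqref{ext} and \eqref{thick}. Then \eqref{DP} has a unique viscosity solution $u$. It is continuous in $\R^N$ and equals $g$ on $\partial\Omega$. Moreover, every relaxed subsolution lies below $u$ and every relaxed supersolution lies above $u$.
\end{theorem}

``Relaxed'' refers to the weak form of the boundary condition used in \cite{RR}, see Definition \ref{def}. The last assertion therefore gives uniqueness in the sense of that paper as well.

The closest earlier work on regularity is by Birindelli, Galise and Sire \cite{BGS}. For the mid-range operator they find $s_0\in(1/2,1)$ such that, for $s>s_0$, solutions are locally H\"older continuous with some exponent. In the same range they prove a Liouville theorem, and global H\"older continuity when $\Omega$ is $C^2$ and $g=0$. Their barrier $\operatorname{dist}(\cdot,\R^N\setminus\Omega)^\alpha$, $\alpha<s$, for $C^2$ domains \cite[Proposition 4.1]{BGS} does not need $s$ to be large, but their interior estimate does. The next result covers all $s$, and reaches Lipschitz continuity as soon as $s>1/2$.

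\begin{theorem}\label{interior}
Assume \eqref{ext}. Let $s\in(0,1)$ and $\gamma\in(0,1]$ with $\gamma<2s$. If $u\in C(\R^N)$ is bounded and $-K\le\F u\le K$ in $B_R$ in the viscosity sense, then
\[
[u]_{C^{0,\gamma}(B_{R/2})}\le CR^{-\gamma}\big(\|u\|_{L^\infty(\R^N)}+R^{2s}K\big).
\]
The constant $C$ depends only on $a$, $\gamma$ and a positive lower bound for $2s-\gamma$.
\end{theorem}

Thus $C$ is independent of the dimension and stays bounded as $s\nearrow1$. Letting $R\to\infty$ shows, for every $s$, that bounded solutions of $\F u=0$ in $\R^N$ are constant. The functions $\varepsilon^{2s}\phi(x/\varepsilon)$, $\phi\in C_c^\infty(\R^N)$, show that the estimate is false for $\gamma>2s$.

\begin{theorem}\label{global}
Let $s\in(0,1)$, assume \eqref{ext}, and let $g\in C^{0,\beta}(\R^N\setminus\Omega)$ with $\beta\in(0,1]$.
\begin{enumerate}[(i)]
\item If $\theta(x_0,r)\ge\theta_*>0$ for all $x_0\in\partial\Omega$ and $r\le1$, then the solution of \eqref{DP} belongs to $C^{0,\gamma}(\R^N)$ for some $\gamma>0$.
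\item If $\Omega$ satisfies a uniform exterior ball condition and $\beta>s$, then the solution belongs to $C^{0,s}(\R^N)$. The exponent $s$ cannot be improved.
\end{enumerate}
\end{theorem}

Part (ii) is the regularity that Ros-Oton and Serra \cite{RS} obtained for the usual fractional Laplacian with $g=0$. Finally, we show that \eqref{ext} is necessary and that, for $s<1/2$, Lipschitz domains cannot be replaced by H\"older domains.

\begin{theorem}\label{sharp}
Let $\F$ be as in \eqref{op} and $f=0$.
\begin{enumerate}[(i)]
\item Let $a_1a_N=0$ and $s\in(0,1)$. Then \eqref{DP} has no solution for some smooth $\Omega$ and some Lipschitz $g$. Also, for every $\gamma>\max\{0,2s-1\}$ there is a bounded continuous function that solves $\F u=0$ in a ball and is not locally $C^{0,\gamma}$ there.
\item Assume \eqref{ext}, $s<1/2$ and $\beta\in(0,1)$. Then \eqref{DP} has no solution for some $C^{0,\beta}$ domain $\Omega$ and some H\"older continuous $g$.
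\end{enumerate}
\end{theorem}

For the local operators $\sum_i a_i\lambda_i(D^2u)$, H\"older estimates under \eqref{ext} are due to Ferrari and Vitolo \cite{FV}. Very recently Caneti and Ferrari \cite{CF} proved that Lipschitz regularity holds exactly when $a_1+a_N>0$. By Theorems \ref{interior} and \ref{sharp}, the criterion for $1/2<s<1$ is different: it is $a_1a_N>0$.

We now describe the two main arguments. At the boundary, the proof of Theorem \ref{main} uses no barrier. From each point near $\partial\Omega$, some line meets the exterior in a set whose relative length is at least a multiple of $\theta$, and by \eqref{ext} one such line is enough. At a single scale we exploit this with the bump function argument of Silvestre \cite{Si}. We then add the resulting inequalities over all dyadic scales, and the tails telescope. Measure density conditions on the exterior are familiar for nonlocal equations in divergence form, see \cite{KKP}.

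In the interior we double the variables following Ishii and Lions \cite{IL}; see \cite{BCI2,BCCI,BGS} for nonlocal versions. This produces two points $x,y$ at which $L_zu(y)-L_zu(x)$ is large when $z$ is parallel to $x-y$. The difficulty is that $\F$ need not see that direction. The new ingredient is a one-dimensional chain inequality, Lemma \ref{chain}: if the difference is small in some direction, then its two terms are separately small in that direction. The equation makes the difference small in the two extremal directions, and these control all the others. In the local setting of \cite{CF} a comparable role is played by a Schur complement inequality.

Section \ref{s2} contains the proof of Theorem \ref{main}, Section \ref{s3} those of Theorems \ref{interior} and \ref{global}, and Section \ref{s4} that of Theorem \ref{sharp}. Section \ref{s5} lists what remains open.

\section{Boundary values. Comparison, existence and uniqueness}\label{s2}

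In this section and the next we assume \eqref{ext}.

\subsection{Notation and notion of solution}
Put $d\nu=(1-s)t^{-1-2s}dt$ on $(0,\infty)$ and $\D u(x,y)=u(x+y)+u(x-y)-2u(x)$, so that $L_zu(x)=\int\D u(x,tz)\,d\nu$. We write $Lu(x)$ for the function $z\mapsto L_zu(x)$. For a bounded even function $\Theta$ on $\Sph$ let
\[
F[\Theta]=\sum_{i=1}^Na_i\sup_{\dim S=N-i+1}\ \inf_{S\cap\Sph}\Theta,\qquad F^*[\Theta]=-F[-\Theta].
\]
Then $\F u(x)=F[Lu(x)]$. Both $F$ and $F^*$ are positively homogeneous.

\begin{lemma}\label{struct}
The following properties hold for $F$, and also for $F^*$.
\begin{enumerate}
\item[(F1)] $\inf(\Theta'-\Theta)\le F[\Theta']-F[\Theta]\le\sup(\Theta'-\Theta)$.
\item[(F2)] If $\Theta\le\Theta'$, then $F[\Theta']-F[\Theta]\ge a(\sup\Theta'-\sup\Theta)+a(\inf\Theta'-\inf\Theta)$.
\item[(F3)] If the $\Theta_j$ are uniformly bounded and $\limsup_j\Theta_j(z_j)\le\Theta(z)$ whenever $z_j\to z$, then $\limsup_jF[\Theta_j]\le F[\Theta]$.
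\end{enumerate}
\end{lemma}

\begin{proof}
Both functionals are convex combinations of terms $\sup_S\inf_{S\cap\Sph}$ or $\inf_S\sup_{S\cap\Sph}$. Each term is monotone and commutes with the addition of constants. The terms $\sup_{\Sph}$ and $\inf_{\Sph}$ appear with weight at least $a$. This gives (F1) and (F2).

We check (F3) term by term, along a subsequence that realizes the upper limit. For a sup-inf term, take almost optimal subspaces $S_j$. We may assume $S_j\to S$. Every unit vector $z\in S$ is a limit of unit vectors $z_j\in S_j$, so $\limsup_j\inf_{S_j\cap\Sph}\Theta_j\le\inf_{S\cap\Sph}\Theta$. For an inf-sup term, fix $S$ and extract a convergent subsequence of almost maximizers of $\Theta_j$ in $S\cap\Sph$. This gives $\limsup_j\sup_{S\cap\Sph}\Theta_j\le\sup_{S\cap\Sph}\Theta$, and we take the infimum over $S$.
\end{proof}

Taking $\Theta'$ constant in (F2) we obtain, for real numbers $X,Y$,
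\begin{equation}\label{oneline}
\Theta\le X\ \text{ and }\ \inf\Theta\le X-Y\quad\Longrightarrow\quad F[\Theta]\le X-aY .
\end{equation}

For $\delta>0$ and $\phi\in C^2(\R^N)$ define a function of $z\in\Sph$ by
\[
E_\delta(u,\phi,x)(z)=\int_0^\delta\D\phi(x,tz)\,d\nu+\int_\delta^\infty\D u(x,tz)\,d\nu .
\]
Let $u:\R^N\to\R$ be bounded and upper semicontinuous. We say that $\F u\ge k$ at $x$ \emph{in the viscosity sense} if $F[E_\delta(u,\phi,x)]\ge k$ whenever $x$ maximizes $u-\phi$ in $B_\delta(x)$. For lower semicontinuous $u$, the inequality $\F u\le k$ is defined with minima.

\begin{definition}\label{def}
Let $u$ be bounded and upper semicontinuous in $\R^N$, with $\F u\ge f$ in $\Omega$ in the viscosity sense and $u\le g$ in $\R^N\setminus\overline\Omega$. It is a \emph{subsolution} of \eqref{DP} if $u\le g$ on $\partial\Omega$. It is a \emph{relaxed subsolution} if $\F u\ge-\|f\|_\infty$ in the viscosity sense at each point of $\partial\Omega$ where $u>g$. Supersolutions and relaxed supersolutions are defined symmetrically. A \emph{solution} is a function that is both a subsolution and a supersolution.
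\end{definition}

\begin{remark}
The relaxed condition comes from \cite{BCI1}. Let $f=0$ and let $v$ be a subsolution in the sense of \cite[Definition 2.1]{RR}. Its extension $v^g$, equal to $v$ in $\Omega$, to $\max\{v,g\}$ on $\partial\Omega$ and to $g$ elsewhere, is a relaxed subsolution. Indeed $v\le v^g$, with equality at all points where the equation is tested, so a test function for $v^g$ is one for $v$. The same holds for supersolutions, and our solutions are solutions in the sense of \cite{RR}. Hence Theorem \ref{main} contains \cite[Theorem 1.1]{RR}.
\end{remark}

A change of sign turns supersolutions for $F$ into subsolutions for $F^*$. Since we use only homogeneity and Lemma \ref{struct}, every statement about subsolutions has a counterpart for supersolutions.

As in \cite{CS}, the equation can be evaluated at contact points.

\begin{lemma}\label{point}
Let $u$ be bounded, upper semicontinuous, and touched from above at $x$ by a function $\phi$ that is $C^2$ near $x$. Then $\F u\ge k$ at $x$ in the viscosity sense if and only if $Lu(x)$ is bounded and $F[Lu(x)]\ge k$. In that case the integrals $L_zu(x)$ converge absolutely.
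\end{lemma}

\begin{proof}
For small $t$ we have $\D u(x,tz)\le\D\phi(x,tz)\le Ct^2$. So $L_zu(x)\in[-\infty,\infty)$ is well defined, and it converges absolutely if it is finite. For any test function, $E_\delta:=E_\delta(u,\phi,x)$ decreases to $Lu(x)$ as $\delta\downarrow0$. This proves the ``if'' part.

Conversely, let $F[E_\delta]\ge k$ for all small $\delta$. The $E_\delta$ are uniformly bounded above, and then by \eqref{oneline} also below. So $Lu(x)$ is bounded. By Fatou's lemma each $E_\delta$ is upper semicontinuous. Hence, if $z_j\to z$, then $\limsup_jE_{1/j}(z_j)\le\inf_\delta E_\delta(z)=L_zu(x)$. Now (F3) gives $F[Lu(x)]\ge k$.
\end{proof}

\subsection{Boundary values and comparison}
We first show that the boundary condition is never lost.

\begin{lemma}\label{dyadic}
Let $x_0\in\partial\Omega$, $0<R\le1$ and $K>0$. Let $w\le K$ be bounded and upper semicontinuous in $\R^N$. Suppose that $w\le0$ in $B_R(x_0)\setminus\overline\Omega$, and that $\F w\ge-K$ in the viscosity sense at each point of $B_R(x_0)$ where $w>0$. For $k\in\mathbb Z$ put
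\[
r_k=2^{-k}R,\qquad\theta_k=\theta(x_0,r_k),\qquad M_k=\sup_{B_{r_k}(x_0)}w^+ .
\]
Then, with $C=C(N,s,a)$,
\begin{align}
\theta_kM_{k+1}&\le C\sum_{j\ge0}2^{-2sj}(M_{k-j}-M_{k+1})+CK2^{-2sk}&&(k\ge0),\label{step}\\
M_n\sum_{k=0}^{n-1}\theta_k&\le CK&&(n\ge1).\label{sum}
\end{align}
\end{lemma}

\begin{proof}
Let $x_0=0$. To prove \eqref{step} we may assume $M_{k+1}>0$. Fix a smooth $\psi$ with $0\le\psi\le1$, $\psi=0$ in $B_{1/2}$ and $\psi=1$ outside $B_{3/4}$. For $\varepsilon>0$ set
\[
v=w-(M_k-M_{k+1}+\varepsilon)\,\psi(\cdot/r_k).
\]
The supremum of $v$ in $B_{r_{k+1}}$ is $M_{k+1}$, while $v\le M_{k+1}-\varepsilon$ in $B_{r_k}\setminus B_{3r_k/4}$. So $v$ attains its maximum over $B_{r_k}$ at some $x$ with $|x|\le3r_k/4$, and $w(x)\ge v(x)\ge M_{k+1}>0$. By Lemma \ref{point}, $F[Lw(x)]\ge-K$.

The function $v-v(x)$ satisfies three bounds.
\begin{itemize}
\item It is nonpositive in $B_{r_k}$.
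\item It is at most $-M_{k+1}$ in $A=B_{r_k}\setminus\overline\Omega$, and $A\subset B_{2r_k}(x)$.
\item For $j\ge1$, it is at most $M_{k-j}-M_{k+1}$ in $B_{r_{k-j}}\setminus B_{r_{k-j+1}}$. This annulus is at distance at least $2^{j-3}r_k$ from $x$.
\end{itemize}
Let $\ell(z)$ be the length of $\{t\in\R:x+tz\in A\}$. Since $|L_z[\psi(\cdot/r_k)]|\le Cr_k^{-2s}$, we get for every $z$
\[
r_k^{2s}L_zw(x)\le X-cM_{k+1}\frac{\ell(z)}{r_k},\qquad
X=C\varepsilon+C\sum_{j\ge0}2^{-2sj}(M_{k-j}-M_{k+1}).
\]
In polar coordinates about $x$ we have $|A|\le(2r_k)^{N-1}\int_{\Sph}\ell$, and so $\sup\ell\ge c\,\theta_kr_k$. By \eqref{oneline},
\[
-Kr_k^{2s}\le X-c\,a\,\theta_kM_{k+1}.
\]
Letting $\varepsilon\to0$ gives \eqref{step}.

The sequence $M_k$ is nonincreasing with values in $[0,K]$. Therefore $\sum_{k\ge0}(M_{k-j}-M_{k+1})\le(j+1)K$ for each $j$. Adding \eqref{step} for $0\le k<n$ gives \eqref{sum}.
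\end{proof}

\begin{theorem}\label{bdry}
Assume \eqref{thick}. Given $x_0\in\partial\Omega$, $\varepsilon>0$ and $H\ge0$, there is $\rho>0$ such that every relaxed subsolution $u\le H$ satisfies $u\le g(x_0)+2\varepsilon$ in $B_\rho(x_0)$. In particular, relaxed subsolutions are subsolutions, and relaxed supersolutions are supersolutions.
\end{theorem}

\begin{proof}
Choose $R\le1$ with $g\le g(x_0)+\varepsilon$ in $B_R(x_0)\setminus\Omega$, and let $w=u-g(x_0)-\varepsilon$. A point of $B_R(x_0)$ where $w>0$ either lies in $\Omega$ or is a boundary point where $u>g$. So Lemma \ref{dyadic} applies with $K=1+H+\|g\|_\infty+\|f\|_\infty$. Since $\theta(x_0,r)\le2^N\theta_k$ for $r_{k+1}\le r\le r_k$, condition \eqref{thick} gives $\sum_{k\geq 0}\theta_k=\infty$. By \eqref{sum}, $M_n\le\varepsilon$ for some $n$ that does not depend on $u$.
\end{proof}

Once the boundary values are ordered, comparison needs no hypothesis on $s$ or $\partial\Omega$. The argument is essentially that of \cite{BCI1,DQR,RR}.

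\begin{theorem}\label{comp}
If $u$ is a subsolution and $v$ is a supersolution of \eqref{DP}, then $u\le v$.
\end{theorem}

\begin{proof}
Suppose that $M=\sup(u-v)>0$. Take $\rho$ with $\Omega\subset B_\rho$, and then $R>4\rho$ so large that
\[
\eta:=M\nu\big((2\rho,3\rho)\big)-2(\|u\|_\infty+\|v\|_\infty)\,\nu\big((R-\rho,\infty)\big)>0 .
\]
Let $(x_\varepsilon,y_\varepsilon)$ maximize $u(x)-v(y)-|x-y|^2/\varepsilon$ in $\overline B_R\times\overline B_R$. Then $m_\varepsilon:=u(x_\varepsilon)-v(y_\varepsilon)\ge M$ and $|x_\varepsilon-y_\varepsilon|\to0$. Along a subsequence both points converge to some $\bar x$. By semicontinuity $(u-v)(\bar x)=M$, so $\bar x\in\Omega$.

For small $\varepsilon$, the quantity $u(x_\varepsilon+p)-v(y_\varepsilon+p)-m_\varepsilon$ is nonpositive when $|p|\le R-\rho$, by maximality. It is at most $-M/2$ when $2\rho\le|p|\le3\rho$, by semicontinuity and compactness, because then $\bar x+p\notin\Omega$. It is always at most $\|u\|_\infty+\|v\|_\infty$. Hence $L_zu(x_\varepsilon)-L_zv(y_\varepsilon)\le-\eta$ for all $z$. Lemma \ref{point} and (F1) give $f(x_\varepsilon)-f(y_\varepsilon)\le-\eta$, which contradicts the continuity of $f$ at $\bar x$.
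\end{proof}

\subsection{Construction of the solution}
We use Perron's method, see \cite{CIL}. Upper and lower semicontinuous envelopes are written $u^*$ and $u_*$.

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
H=\|g\|_\infty+\frac{\|f\|_\infty}{2\nu((\operatorname{diam}\Omega,\infty))},
\]
and let $w_\pm$ equal $\pm H$ in $\Omega$ and $g$ elsewhere. In $\Omega$ we have $L_zw_-\ge\|f\|_\infty$ and $L_zw_+\le-\|f\|_\infty$ for all $z$. So $w_-$ is a subsolution and $w_+$ is a supersolution. Let $\mathcal S$ be the set of subsolutions $w\ge w_-$, and let $u=\sup_{w\in\mathcal S}w$. By Theorem \ref{comp}, $w_-\le u\le w_+$. By the uniformity in Theorem \ref{bdry}, $u^*=g$ in $\R^N\setminus\Omega$.

\emph{Step 1: $u$ is a subsolution.} Let $x\in\Omega$ maximize $u^*-\phi$ in $B_\delta(x)$. We must show that $F[E_\delta(u^*,\phi,x)]\ge f(x)$. Decreasing $\delta$ decreases $E_\delta$, and by (F1) we may add a small multiple of $|\cdot-x|^2$ to $\phi$. So we may assume that the maximum is strict in $\overline B_{2\delta}(x)\subset\Omega$. Then there are $w_j\in\mathcal S$ and maximum points $x_j$ of $w_j-\phi$ in this ball with $x_j\to x$ and $w_j(x_j)\to u^*(x)$. For large $j$ we have $F[E_\delta(w_j,\phi,x_j)]\ge f(x_j)$. Since $w_j\le u^*$, Fatou's lemma gives
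\[
\limsup_jE_\delta(w_j,\phi,x_j)(z_j)\le E_\delta(u^*,\phi,x)(z)\qquad\text{whenever }z_j\to z .
\]
The required inequality follows from (F3). Thus $u^*\in\mathcal S$ and $u=u^*$.

\emph{Step 2: $u_*$ is a relaxed supersolution.} Clearly $u_*=g$ outside $\overline\Omega$. Extend $f$ to $\partial\Omega$ by the value $\|f\|_\infty$, which makes it upper semicontinuous in $\overline\Omega$. Suppose that the supersolution inequality fails at $x$, where either $x\in\Omega$, or $x\in\partial\Omega$ and $u_*(x)<g(x)$. After subtracting a small quadratic from the test function, we have $\phi$, $\delta$ and $\eta>0$ such that
\[
\phi(x)=u_*(x),\qquad\phi\le u_*-\eta|\cdot-x|^2\ \text{ in }B_\delta(x),\qquad F[E_\delta(u_*,\phi,x)]>f(x).
\]
Let $w_j=\max\{u,\phi+1/j\}$ in $B_\delta(x)$ and $w_j=u$ elsewhere. The set $\{w_j>u\}$ is nonempty and lies within distance $(\eta j)^{-1/2}$ of $x$. For large $j$, the function $w_j$ is upper semicontinuous and this set is contained in $\Omega$; if $x\in\partial\Omega$, we use here that $\phi(x)<g(x)$.

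Since $w_j\notin\mathcal S$, the inequality $\F w_j\ge f$ fails at some $y_j\in\Omega$. It cannot fail where $w_j=u$, because $w_j\ge u$ and $u$ is a subsolution. Hence $w_j(y_j)=\phi(y_j)+1/j$ and $y_j\to x$. So $\phi+1/j$ touches $w_j$ from below at $y_j$, and for large $j$
\[
F[E_{\delta/2}(w_j,\phi,y_j)]\le F[Lw_j(y_j)]<f(y_j).
\]
Now $w_j\ge u_*$ and $w_j(y_j)\to u_*(x)$. Fatou's lemma and (F3) for $F^*$ give $F[E_{\delta/2}(u_*,\phi,x)]\le f(x)$. This is a contradiction, since $E_{\delta/2}(u_*,\phi,x)\ge E_\delta(u_*,\phi,x)$.

\emph{Step 3: conclusion.} By Theorem \ref{bdry}, $u_*$ is a supersolution, and Theorem \ref{comp} gives $u\le u_*$. So $u$ is a continuous solution. The same two theorems show that $u$ lies above all relaxed subsolutions and below all relaxed supersolutions. In particular it is unique.
\end{proof}

\section{Solutions are Lipschitz or H\"older continuous}\label{s3}

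\subsection{Interior estimates}
We start with the chain inequality.

\begin{lemma}\label{chain}
Let $P,Q:[0,\infty)\to\R$ be $\nu$-integrable, with $P(0)=Q(0)=0$. Suppose that for some $\kappa\ge0$
\[
P(t)-Q(\tau)\le\kappa(t-\tau)^2\qquad\text{for all }t,\tau\ge0 .
\]
Then $\Gamma:=\int_0^\infty(Q-P)\,d\nu\ge0$, and for every integer $n\ge1$ and every $T>0$,
\[
\max\Big\{\int_0^TP\,d\nu,\ -\int_0^TQ\,d\nu\Big\}\le n\Gamma+\frac{\kappa T^{2-2s}}{2n}.
\]
\end{lemma}

\begin{proof}
Taking $t=\tau$ shows that $d=Q-P\ge0$. For $0\le j<n$ the hypothesis gives
\[
P\big(\tfrac{j+1}nt\big)-P\big(\tfrac jnt\big)\le d\big(\tfrac jnt\big)+\frac{\kappa t^2}{n^2}.
\]
Adding these inequalities, $P(t)\le\sum_{j=1}^{n-1}d(jt/n)+\kappa t^2/n$. We integrate over $(0,T)$ and use
\[
\int_0^\infty d(jt/n)\,d\nu=(j/n)^{2s}\,\Gamma\le\Gamma,\qquad\int_0^Tt^2\,d\nu=\tfrac12T^{2-2s}.
\]
This gives the bound for $P$. The pair $(-Q,-P)$ satisfies the same hypotheses, which gives the bound for $Q$.
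\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
By scaling we may assume that $R=4$, $\|u\|_\infty\le1/2$ and $K\le1$. Let $\sigma=s-\gamma/2\in(0,1)$. All constants below depend only on $a$, $\gamma$ and a lower bound for $\sigma$. Define
\[
\begin{aligned}
&\alpha=0,&&\omega(r)=r^\gamma&&\text{if }\gamma<1,\\
&\alpha=\sigma^2,&&\omega(r)=\int_0^r\frac{dt}{1+t^\alpha}&&\text{if }\gamma=1.
\end{aligned}
\]
In both cases $\omega$ is increasing and concave, $\omega(1)\ge1/2$, and
\begin{equation}\label{omega}
\omega(r)\le r^\gamma,\quad\omega'(r)\le r^{\gamma-1}\quad(r>0),\qquad
\omega''(r)\le-c\,r^{\gamma+\alpha-2}\quad(0<r\le2).
\end{equation}

\emph{Step 1: doubling the variables.} Fix $x_0\in B_2$. Take a smooth $\psi$, radial about $x_0$, with $0\le\psi\le1$, $\psi(x_0)=0$, $\psi=1$ outside $B_1(x_0)$, and with pure second derivatives bounded by an absolute constant. Then $|L_z\psi|\le C$. Let $M\ge2$ and suppose that the function
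\[
(p,q)\mapsto u(p)-\psi(p)-u(q)-M\omega(|p-q|)
\]
is positive somewhere in $\R^N\times\R^N$. We will show that $M\le C$. This proves the theorem, because for larger $M$ the choice $p=x_0$ then gives $u(x_0)-u(q)\le M|x_0-q|^\gamma$ for all $q$.

Positive values require $|p-x_0|<1$ and $0<|p-q|<1$. So the global maximum is attained at some $(x,y)\in B_4\times B_4$ with $r=|x-y|\in(0,1)$. The function $u$ is touched by $C^2$ functions from above at $x$ and from below at $y$. By Lemma \ref{point} and (F1), the functions
\[
\Theta=L(u-\psi)(x),\qquad\Theta'=Lu(y)
\]
are bounded, and $F[\Theta']-F[\Theta]\le C$. Put $\Gamma=\Theta'-\Theta$, $h=x-y$ and $G=Mr^{-2\sigma}\ge1$.

Fix $z\in\Sph$ and let $P(t)=\D(u-\psi)(x,tz)$ and $Q(t)=\D u(y,tz)$. Both are even in $t$. We compare $(x,y)$ with $(x+tz,y+\tau z)$ and with $(x-tz,y-\tau z)$, and add the two inequalities. For all real $t,\tau$ this gives
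\begin{equation}\label{PQ}
P(t)-Q(\tau)\le M\big[\omega(|h+(t-\tau)z|)+\omega(|h-(t-\tau)z|)-2\omega(r)\big].
\end{equation}
In particular $P\le Q$, so $\Gamma\ge0$. By (F2),
\begin{equation}\label{gaps}
\sup\Theta'-\sup\Theta\le C,\qquad\inf\Theta'-\inf\Theta\le C .
\end{equation}

\emph{Step 2: an upper bound for $\Gamma$ in all directions.} We have $|h+\lambda z|+|h-\lambda z|\le2r+\lambda^2/r$ for all $\lambda\in\R$. By concavity and \eqref{omega}, the right side of \eqref{PQ} is at most $Mr^{\gamma-2}(t-\tau)^2$. Since $\omega$ is increasing and subadditive, \eqref{PQ} also gives $P(t)\le2Mt^\gamma$ and $-Q(t)\le2Mt^\gamma$ for $t>0$.

Let $n\ge1$ be an integer and $T=\sqrt n\,r$. We use Lemma \ref{chain} with $\kappa=Mr^{\gamma-2}$ on $(0,T)$, and the last two bounds on $(T,\infty)$. Because
\[
\frac{\kappa T^{2-2s}}{n}=Gn^{-s}\le Gn^{-\sigma},\qquad\int_T^\infty2Mt^\gamma\,d\nu\le\frac1\sigma Gn^{-\sigma},
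\]
we obtain
\begin{equation}\label{each}
\max\{\Theta(z),-\Theta'(z)\}\le n\Gamma(z)+CGn^{-\sigma}\qquad\text{for all }z\in\Sph .
\end{equation}
Choose $\xi$ and $\eta$ with $\Theta(\xi)\ge\sup\Theta-1$ and $\Theta'(\eta)\le\inf\Theta'+1$. By \eqref{gaps},
\[
\sup\Theta'\le\Theta(\xi)+C,\qquad-\inf\Theta\le-\Theta'(\eta)+C.
\]
In particular $\Gamma(\xi)\le C$ and $\Gamma(\eta)\le C$. Applying \eqref{each} at $\xi$ and at $\eta$, we get
\[
\sup\Gamma\le\sup\Theta'-\inf\Theta\le C(n+Gn^{-\sigma}).
\]
The choice $n=\lceil G^{1/(1+\sigma)}\rceil$ yields
\begin{equation}\label{up}
\sup\Gamma\le CG^{1/(1+\sigma)} .
\end{equation}

\emph{Step 3: a lower bound in one direction.} Take $z=h/r$ and $\tau=-t$ in \eqref{PQ}, with $0<t<r/2$. Since $Q$ is even, \eqref{omega} gives
\[
Q(t)-P(t)\ge M\big[2\omega(r)-\omega(r+2t)-\omega(r-2t)\big]\ge cMr^{\gamma+\alpha-2}t^2 .
\]
As $Q\ge P$ for the remaining $t$, integration gives $\Gamma(h/r)\ge cGr^\alpha$. Together with \eqref{up}, this means that
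\[
M^{\frac{\sigma}{1+\sigma}}\;r^{\alpha-\frac{2\sigma^2}{1+\sigma}}=G^{\frac\sigma{1+\sigma}}r^\alpha\le C .
\]
Since $r<1$ and $\alpha\le\sigma^2\le2\sigma^2/(1+\sigma)$, we conclude that $M\le C$.
\end{proof}

\subsection{Estimates up to the boundary}
We use two classical one-dimensional facts. The fractional Laplacian of $t_+^s$ vanishes for $t>0$, see for instance \cite[Lemma 2.3]{BGS}. The fractional Laplacian of $(b^2-t^2)_+^s$ equals, in $(-b,b)$, a positive constant that depends only on $s$ \cite{Ge}.

\begin{proof}[Proof of Theorem \ref{global}]
In both cases \eqref{thick} holds, so the solution $u$ exists. Constants may now depend on all the data.

\emph{Step 1: reduction to a boundary estimate.} Let $0<\gamma\le\min\{s,\beta\}$. We claim that $u\in C^{0,\gamma}(\R^N)$ provided that
\begin{equation}\label{growth}
|u(x)-g(x_0)|\le H|x-x_0|^\gamma\qquad\text{for all }x_0\in\partial\Omega,\ x\in\R^N .
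\end{equation}
Let $x\in\Omega$ and $d=\operatorname{dist}(x,\partial\Omega)=|x-x_0|$ with $x_0\in\partial\Omega$. If $|x-y|\ge d/2$, then \eqref{growth} gives $|u(x)-u(y)|\le5H|x-y|^\gamma$.

For the other $y$, let $w=u-g(x_0)$ and let $\tilde w$ be its truncation at the levels $\pm H(3d)^\gamma$. For $p\in B_d(x)$, the quantity $|w-\tilde w|(p+tz)$ vanishes if $|t|\le d$, and is at most $H(3|t|)^\gamma$ otherwise. By Lemma \ref{point} and (F1), $|\F\tilde w|\le\|f\|_\infty+CHd^{\gamma-2s}$ in $B_d(x)$ in the viscosity sense. Theorem \ref{interior} then bounds $[u]_{C^{0,\gamma}(B_{d/2}(x))}$ independently of $x$. Pairs of points outside $\Omega$ are covered by the hypothesis on $g$, and the claim follows. Since $u$ is bounded, it is enough to check \eqref{growth} for $|x-x_0|<1$, and by symmetry only from above.

\emph{Step 2: proof of (i).} For $R\le1$, Lemma \ref{dyadic} applies to $w=u-g(x_0)-[g]_{\beta}R^\beta$, with $K$ independent of $x_0$ and $R$. We claim that $M_k\le AK2^{-\alpha k}$ for all $k\in\mathbb Z$, if $\alpha\in(0,s]$ is small and $A\ge1$ is large. This is clear for $k\le0$. Suppose that it first fails at the index $k+1\ge1$. Dividing \eqref{step} by $AK2^{-\alpha(k+1)}$ gives
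\[
\theta_*\le C\sum_{j\ge0}2^{-2sj}\big(2^{\alpha(j+1)}-1\big)+\frac{2C}A ,
\]
which is false for small $\alpha$ and large $A$. Hence $u(x)-g(x_0)\le CR^\beta+C(|x-x_0|/R)^\alpha$ for $|x-x_0|<R$. The choice $R=|x-x_0|^{1/2}$ gives \eqref{growth} with $\gamma=\frac12\min\{\alpha,\beta\}$.

\emph{Step 3: proof of (ii).} We may assume $s<\beta<\min\{1,2s\}$. After a fixed dilation and a translation, $B_1\cap\Omega=\emptyset$ and $|x_0|=1$. Let $p=\beta/s>1$ and
\[
q(x)=|x|^2-1,\qquad v=\min\{q_+,1\}^s,\qquad\Phi(\tau)=\tau-\tau^p/p,\qquad\varphi=\Phi(v).
\]
Fix $x$ with $0<q=q(x)<1/8$ and $z\in\Sph$. Then $q(x+tz)=q+bt+t^2$ with $|b|\le3$. The function $l(t)=(q+bt)_+^s$ satisfies $l(0)=v(x)$, and its fractional Laplacian vanishes at $t=0$. Moreover,
\[
v(x+tz)-l(t)\le
\begin{cases}
Cq^{s-1}t^2&\text{if }|t|\le q/6,\\
\min\{|t|^{2s},1\}&\text{for all }t .
\end{cases}
\]
Therefore $L_zv(x)\le C\log(1/q)$.

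On $[0,1]$ the function $\Phi$ is concave and $0\le\Phi'\le1$. Bounding $\Phi$ by its tangent line at $v(x)$ gives $L_z\varphi(x)\le C\log(1/q)$ for all $z$. At $\tau=0$ this tangent line exceeds $\Phi$ by $(1-1/p)q^\beta$. For $z=x/|x|$ we have $v(x-tz)=0$ when $q<t<2q$, so in this direction $L_z\varphi(x)\le C\log(1/q)-cq^{\beta-2s}$. By \eqref{oneline}, there is $q_0\in(0,1/8)$ such that
\[
\F\varphi\le-c'q^{\beta-2s}\qquad\text{in }\{0<q<q_0\}.
\]
In the same region, homogeneity gives $L_z|\cdot-x_0|^\beta(x)\le C|x-x_0|^{\beta-2s}\le Cq^{\beta-2s}$.

Let $\Psi=g(x_0)+[g]_\beta|\cdot-x_0|^\beta+A\varphi$. For large $A$, independent of $x_0$, we have $\F\Psi<-\|f\|_\infty$ in $\{0<q<q_0\}$, and $\Psi\ge u$ both outside $\Omega$ and in $\{q\ge q_0\}$. A positive maximum of $u-\Psi$ would be attained at some $x\in\Omega$ with $0<q(x)<q_0$. There $Lu(x)\le L\Psi(x)$, which contradicts Lemma \ref{point}. So $u\le\Psi$, and \eqref{growth} holds with $\gamma=s$.

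Finally, the restriction of $(1-|x|^2)_+^s$ to any line that meets $B_1$ is a translate of some $(b^2-t^2)_+^s$. So this function solves \eqref{DP} in $B_1$ with $g=0$ and $f$ constant. It does not belong to $C^{0,\gamma}(\overline B_1)$ for any $\gamma>s$.
\end{proof}

\section{The hypotheses cannot be dropped}\label{s4}

For $-1<\gamma<2s$ and $x_N\ne0$, scaling gives
\begin{equation}\label{power}
L_z|x_N|^\gamma=k(\gamma)|z_N|^{2s}|x_N|^{\gamma-2s}.
\end{equation}
The usual substitution $y\mapsto1/y$ in $\{|y|>1\}$ shows that
\[
\frac{k(\gamma)}{1-s}=\mathrm{p.v.}\!\int_\R\frac{|y|^\gamma-1}{|1-y|^{1+2s}}\,dy
=\int_{-1}^1\frac{(|y|^\gamma-1)(1-|y|^{2s-1-\gamma})}{|1-y|^{1+2s}}\,dy .
\]
Hence $k(\gamma)$ has the sign of $\gamma(\gamma+1-2s)$.

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
If $a_N=0$, then
\begin{equation}\label{tang}
F[\Theta]\le\sup\{\Theta(z):z\in\Sph,\ z_N=0\},
\end{equation}
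because every subspace of dimension at least two contains a unit vector with $z_N=0$. If $a_1=0$, choosing $S\subset\{z_N=0\}$ shows that $F^*$ satisfies \eqref{tang}. After a change of sign, we may assume that $F$ is monotone, vanishes at $0$ and satisfies \eqref{tang}.

Let $\Omega\subset\{x_N>0\}$ be a smooth bounded domain containing $B_1\cap\{x_N>0\}$, and let $g=-\min\{|x|,1\}$. Suppose that $u$ is a solution. It is continuous, $u(0)=0$, and $u=-1$ in $\{x_N>0\}\setminus\Omega$. So for small $\varepsilon>0$ the function $u-\varepsilon/x_N$ attains its maximum over $\{x_N>0\}$ at a point $x\in\Omega$ with $u(x)>-1/2$. Take $\phi=\varepsilon/x_N$ near $x$. If $z_N=0$, then $\phi$ is constant in the direction $z$, and $u(x+tz)\le u(x)$ for all $t$. In addition $u(x+tz)\le u(x)-1/2$ for $|t|>\operatorname{diam}\Omega$. By \eqref{tang}, $F[E_\delta(u,\phi,x)]<0$ for small $\delta$, a contradiction.

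For the second assertion take $\max\{0,2s-1\}<\mu<\min\{\gamma,1,2s\}$ and $u=\min\{|x_N|,1\}^\mu$. Since $u$ depends only on $x_N$, \eqref{tang} gives $\F u\le0$ in the viscosity sense. No $C^2$ function touches $u$ from above on $\{x_N=0\}$. For small $|x_N|>0$, \eqref{power} gives $L_zu\ge|z_N|^{2s}(k(\mu)|x_N|^{\mu-2s}-C)\ge0$. So $\F u=0$ in a small ball about the origin, where $u$ is not locally $C^{0,\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Let $\Omega\subset B_2$ be a $C^{0,\beta}$ domain with $\Omega\cap B_1=\{x\in B_1:x_1<|x_N|^\beta\}$. Choose $0<\kappa<1-2s$ with $m:=\kappa/\beta<2s$, and put
\[
\mu=m-\kappa>0,\qquad V=|x_N|^{-\kappa},\qquad W=|x|^mV .
\]
In $B_1\setminus\Omega$ we have $|x_N|^\beta\le|x|$, so $W\ge1$ there wherever $x_N\neq0$.

Let $|x|=1$, $x_N\ne0$ and $\lambda=z_N/x_N$. Then
\[
|L_zW(x)-L_zV(x)|\le C|x_N|^{-\kappa}\int_\R\frac{\min\{|t|,|t|^m\}}{|t|^{1+2s}}\,|1+\lambda t|^{-\kappa}\,dt\le C|x_N|^{-\kappa},
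\]
with $C$ independent of $\lambda$. Indeed, the fraction is integrable because $m<2s<1$, and this handles the set $|1+\lambda t|\ge1/2$. On the remaining set we bound the fraction by $1/|t|$ and substitute $\tau=\lambda t$. Since $k(-\kappa)<0$, \eqref{power} and \eqref{oneline} give
\[
\F W(x)\le C|x_N|^{-\kappa}-a|k(-\kappa)|\,|x_N|^{-\kappa-2s}\le C_0 .
\]
By homogeneity, $\F W\le C_0|x|^{\mu-2s}$ wherever $x_N\ne0$.

Next, for $|x|=1$ the function $z\mapsto L_z|\cdot|^\mu(x)$ is continuous. It is clearly positive if $x\cdot z=0$. Otherwise it is at least $k(\mu)|x\cdot z|^{2s}>0$, because $|x+tz|\ge|1+t\,x\cdot z|$. By rotation and scaling, $L_z|x|^\mu\ge4c_0|x|^{\mu-2s}$ for some $c_0>0$. Hence, for large $R$, the datum $g=-\min\{|x|,R\}^\mu$ satisfies $L_zg\le-2c_0|x|^{\mu-2s}$ in $B_2\setminus\{0\}$.

Fix $\varepsilon\in(0,1/2]$ with $\varepsilon C_0<c_0$. For $\eta>0$ let
\[
\Psi=\tfrac12g+\varepsilon(W-1)+\eta V,
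\]
with $\Psi=+\infty$ on $\{x_N=0\}$. Since $L_zV\le0$, (F1) gives $\F\Psi<0$ in $B_2\setminus\{x_N=0\}$. Also $\Psi\ge g$ outside $\Omega$: in $B_1\setminus\Omega$ because $W\ge1$ and $g\le0$, and outside $B_1$ because $g\le-1$.

Suppose that $u$ is a solution. A positive maximum of $u-\Psi$ would be attained in $\Omega\setminus\{x_N=0\}$, which contradicts Lemma \ref{point}. So $u\le\Psi$. Letting $\eta\to0$ gives $u(te_N)\le\varepsilon(t^\mu-1)$ for $t>0$. This is incompatible with the continuity of $u$ and $u(0)=g(0)=0$.
\end{proof}

\section{Possible extensions}\label{s5}

\subsection{A Wiener criterion}
Condition \eqref{thick} is sufficient for every $s$, but we do not claim that it is necessary. A characterization of regular boundary points would presumably require a capacity that depends on $s$ and on the weights.

\subsection{Higher interior regularity}
We do not know whether Theorem \ref{interior} holds with $\gamma=2s$ when $s<1/2$, or whether solutions are $C^{1,\alpha}$ when $s>1/2$. The usual argument with difference quotients does not apply directly, since the difference of two solutions is not known to satisfy the hypothesis of Theorem \ref{interior}.

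\end{document}
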